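\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IN}[1]{\mathbb{I}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\CP}{\mathcal{C}_{\mathbf{a}}(\mathcal{F}_0)}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ua}{^{\uparrow}}
\newcommand{\da}{^{\downarrow}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\convfs}{\mathrm{Conv}_s(\mathbb{R}_{\ge 0})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{span}

\title{\bf Optimal frame completions by successive water-filling}
\author{Claude}
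\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF_0$ be a finite sequence in $\C^d$, to which we append vectors with
squared norms $a_1\ge\dots\ge a_k>0$. Massey, Ruiz and Stojanoff proved that
one of the spectra obtained in this way is majorized by all the others, and
they described this spectrum and the completions that attain it. We give a
short, self-contained proof. The optimal spectrum comes from a single rule:
list the eigenvalues of the frame operator of $\cF_0$ in non-decreasing order
and, for $j=1,\dots,k$, pour an amount $a_j$ of water over the first $j$
entries. Minimality follows from one trace inequality.

The case of equality in that inequality describes all the optimal
completions. In particular, every strictly convex potential has the same
minimizers.
\end{abstract}

\tableofcontents

\section{Introduction}

A frame for $\C^d$ is a finite spanning sequence of vectors. The stability of
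the associated reconstruction formula is governed by the eigenvalues of the
frame operator, and it is best when they are all equal, that is, when the
frame is tight. If part of the frame is fixed, or the norms of its vectors are
prescribed, there may be no tight frame available. One then minimizes a
measure of the spread of the eigenvalues, such as the frame potential of
Benedetto and Fickus \cite{BF}, the mean square error (MSE), or a general
convex potential \cite{MR}.

Fickus, Mixon and Poteet \cite{FMP} asked how to append vectors with
prescribed norms to a given sequence $\cF_0$ so as to minimize the MSE.
Massey, Ruiz and Stojanoff solved the so-called feasible case in \cite{MRS1},
studied the minimizers of a fixed potential in \cite{MRS2}, and gave the
complete solution in \cite{MRS}: the spectra of the completions have a minimum
for majorization, which can be computed explicitly. Their proof rests on
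Lidskii's inequality and its case of equality, on first and second order
perturbations of a minimizer, and on an inductive study of feasible indexes.

A second proof of the existence of the minimum is due to Fickus, Marks and
Poteet \cite{FMaP}. They first characterize the spectra of all completions by
a generalized Schur-Horn theorem, proved with eigensteps, and then perform a
water-filling subject to the resulting inequalities. Local minimizers, which
we do not consider here, are treated in \cite{MRiS}. A variant with a common
bound on the norms is studied in \cite{KMSX}.

The same optimization problem had appeared earlier in communication theory.
Viswanath and Anantharam \cite{VA} used majorization and a combinatorial
algorithm with several water levels to design optimal CDMA sequences under
colored noise. The underlying scalar problem is a separable convex
minimization with ascending constraints. Padakandla and Sundaresan \cite{PS}
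solve it by a recursion that finds the highest level first and distinguishes
three cases at each step; see \cite{AS} for other algorithms. To apply such
results to frames one must also reduce the matrix problem to the scalar one.

In this paper we give a direct proof of the main results of \cite{MRS}. We
pour the numbers $a_j$ one at a time, allowing $a_j$ to reach only the first
$j$ eigenvalues. This rule makes the Schur-Horn conditions hold by
construction, so the resulting spectrum is attained. To compare it with any
other completion at a threshold $t$, we take the last step $j$ whose water
level reaches $t$, and compress to a subspace orthogonal to the first $j$
added vectors. The whole proof of minimality consists of Lemma \ref{water} and
Eqs.\ \eqref{deficit} and \eqref{chain}. It uses no form of Lidskii's
inequality, no perturbation of minimizers, no eigensteps and no notion of
feasibility, and it treats $k\ge d$ and $k<d$ together. We quote only Cauchy's
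interlacing theorem and the basic properties of majorization.

The ingredients have precedents. Water-filling is used in
\cite{VA,PS,MRS1,FMaP}. Applying interlacing to the first $j$ vectors and a
trace bound to the others is the idea behind the necessity part of
\cite[Theorem 1]{FMaP}. Our contribution is to pair this estimate with the
successive pouring rule, which exhibits the index $j$ for which the estimate
is exact.

Section \ref{prelim} fixes notations and recalls standard facts. Section
\ref{problem} presents the problem and the construction. Section \ref{main}
contains the main results and the proof of minimality. Section \ref{proofs}
contains the remaining proofs, including the derivation of the recursive
formulas of \cite{MRS}. Statement numbers in \cite{MRS} refer to the 2013
preprint.

\section{Preliminaries}\label{prelim}

Here we collect the notations and the classical results used below.

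\subsection{General notations}

We write $\IN{m}=\{1,\dots,m\}$, $\uno_m=(1,\dots,1)\in\R^m$ and
$t^+=\max\{t,0\}$. For a real vector $x$, the sum of its entries is $\tr x$
and its non-increasing rearrangement is $x\da$. A sum such as
$\sum_{i>j}x_i$ runs over those $i>j$ that are indexes of $x$, and empty sums
are zero. We abbreviate orthonormal basis as ONB, and we let
$(g\otimes g)z=\langle z,g\rangle g$.

For a selfadjoint operator $S$ on $\C^d$, the vectors $\la(S)$ and
$\la\ua(S)$ list its eigenvalues, with multiplicity, in non-increasing and
non-decreasing order. We denote by $E_S(t)$ the orthogonal projection onto the
sum of the eigenspaces of $S$ with eigenvalue less than $t$.

\subsection{Finite frames and convex potentials}

The frame operator of a finite sequence $\cF=\{f_i\}$ in $\C^d$ is
$S_\cF=\sum_i f_i\otimes f_i$. It is invertible exactly when $\cF$ is a frame.
A convex function $f:[0,\infty)\to[0,\infty)$ induces the convex potential
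$P_f(\cF)=\sum_i f(\la_i(S_\cF))$. The set of those $f$ that are strictly
convex is denoted by $\convfs$.

We need the following form of the Schur-Horn theorem (see \cite{AMRS}). For
completeness, its proof is included in Section \ref{proofSH}.

\begin{pro}\label{SH}
Let $a_1\ge\dots\ge a_k>0$ and let $\mu\in\R^d_{\ge0}$ satisfy
$\tr\mu=\sum_i a_i$ and $\sum_{i\le j}\mu_i\ge\sum_{i\le j}a_i$ for
$j\in\IN{k}$. For every ONB $\{v_i\}_{i\in\IN{d}}$ of $\C^d$ there is a
sequence $\cG=\{g_i\}_{i\in\IN{k}}$ with $\|g_i\|^2=a_i$ for $i\in\IN{k}$ and
$S_\cG=\sum_i\mu_i\,v_i\otimes v_i$.
\end{pro}

\subsection{Majorization and compressions}

For $x,y\in\R^d$ we write $x\prec y$ if $\tr x=\tr y$ and
$\sum_{i\le j}x\da_i\le\sum_{i\le j}y\da_i$ for every $j$. Non-negative
vectors of different sizes are compared after padding with zeros. The first
three of the following facts can be found in \cite[Chapters II and III]{Bh}.

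\begin{enumerate}
\item[F1.] If $\tr x=\tr y$, then $x\prec y$ if and only if
$\sum_i(t-x_i)^+\le\sum_i(t-y_i)^+$ for every $t\in\R$.

\item[F2.] If $x\prec y$ and $f$ is convex on an interval containing their
entries, then $\sum_i f(x_i)\le\sum_i f(y_i)$. For strictly convex $f$,
equality implies $x\da=y\da$.

\item[F3.] (Cauchy interlacing.) If a selfadjoint operator on an
$r$-dimensional space has eigenvalues $\alpha_1\le\dots\le\alpha_r$, then the
eigenvalues $\beta_1\le\dots\le\beta_{r-j}$ of its compression to a subspace
of codimension $j$ satisfy $\beta_i\le\alpha_{i+j}$.

\item[F4.] If $S$ is selfadjoint and $P$ is an orthogonal projection, then
$\tr P(tI-S)\le\sum_i(t-\la_i(S))^+$. If $t$ is not an eigenvalue of $S$,
equality implies $P=E_S(t)$.
\end{enumerate}

To see F4, take an ONB $\{u_i\}$ with $Su_i=\la_i(S)u_i$. Then
$\tr P(tI-S)=\sum_i(t-\la_i(S))\,\|Pu_i\|^2$, and $0\le\|Pu_i\|\le1$.

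\section{Optimal completions with prescribed norms}\label{problem}

In this section we state the problem and construct the vector that solves it.

\subsection{The completion problem}

From now on we fix a finite sequence $\cF_0$ in $\C^d$ and a vector
$\ca=(a_i)_{i\in\IN{k}}$ with $a_1\ge\dots\ge a_k>0$. We put $S_0=S_{\cF_0}$
and $\la=\la\ua(S_0)$. An ONB $\{v_i\}_{i\in\IN{d}}$ is \emph{adapted} if
$S_0v_i=\la_iv_i$ for every $i$. The set of completions is
\[
\CP=\big\{(\cF_0,\cG):\ \cG=\{g_i\}_{i\in\IN{k}}\subset\C^d,\
\|g_i\|^2=a_i\ \text{ for } i\in\IN{k}\big\}.
\]
For $\cF=(\cF_0,\cG)\in\CP$ we have $S_\cF=S_0+S_\cG$ and
$\tr S_\cF=\tr\la+\tr\ca$. Given $f\in\convfs$, the problems considered in
\cite{MRS} are the following.

\begin{enumerate}
\item[P1.] Describe the spectrum and the geometry of the minimizers of $P_f$
on $\CP$.
\item[P2.] Compute them efficiently.
\item[P3.] Show that they do not depend on $f$.
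\end{enumerate}

\subsection{Successive water-filling}

Think of $\la_1,\dots,\la_d$ as the heights of $d$ columns. At step $j$ we
pour an amount $a_j$ of water over the first $j$ columns (over all of them if
$j\ge d$), raising the lowest ones to a common level $w_j$. The water then
becomes part of the columns and does not move again.

\begin{fed}\label{pour}
Let $x^0=\la$. For $j=1,\dots,k$ define $w_j\in\R$ and $x^j\in\R^d$ by
\[
\sum_{i\le j}\big(w_j-x_i^{j-1}\big)^+=a_j\,,\qquad
x_i^j=\begin{cases}\max\{x_i^{j-1},w_j\}&\text{if } i\le j,\\
x_i^{j-1}&\text{if } i>j.\end{cases}
\]
Since $a_j>0$, the equation has exactly one solution $w_j$, and $w_j>0$. We set
\[
\nu=x^k,\qquad \mu=\nu-\la,\qquad c_i=\max\{w_i,\dots,w_k\}
\quad\text{for } i\in\IN{k},
\]
and $c_i=-\infty$ for $i>k$. Thus $(c_i)$ is non-increasing.
\end{fed}

\begin{exa}
For $\la=(0,0,1,5)$ and $\ca=(4,2,1,1)$ the four steps give
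\[
(4,0,1,5),\qquad(4,2,1,5),\qquad(4,2,2,5),\qquad
\nu=(4,\tfrac52,\tfrac52,5).
\]
Here $w=(4,2,2,\frac52)$ and $(c_1,\dots,c_4)=(4,\frac52,\frac52,\frac52)$.
\end{exa}

\begin{lem}\label{water}
The vectors of Definition \ref{pour} have the following properties.
\begin{enumerate}
\item $\nu_i=\max\{\la_i,c_i\}$ and $\mu_i=(c_i-\la_i)^+$ for $i\in\IN{d}$.
In particular $\mu=\mu\da$.
\item $\tr\mu=\tr\ca$, and $\sum_{i\le j}\mu_i\ge\sum_{i\le j}a_i$ for
$0\le j\le k$, with equality if $j=0$ or $c_j>c_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Column $i$ takes part exactly in the steps $l\ge i$, and step $l$ replaces its
height by the maximum of that height and $w_l$. This gives item 1.

Step $l$ adds a total of $a_l$, all of it to the first $l$ columns, and lowers
no column. This gives the trace identity and the inequalities. If
$c_j>c_{j+1}$, then $w_j>w_l$ for every $l>j$. After step $j$ the first $j$
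columns have height at least $w_j$, so they receive no more water, and
equality holds.
\end{proof}

\section{Existence and characterization of the minimum}\label{main}

We keep the notations of Section \ref{problem}. We first state two structural
results, whose proofs are deferred to Section \ref{proofs}. Neither is needed
to prove that $\nu$ is a minimum.

\begin{pro}\label{equality}
Let $\cF=(\cF_0,\cG)\in\CP$ satisfy $\la(S_\cF)=\nu\da$. Then
$S_\cF\,g_i=c_i\,g_i$ for every $i\in\IN{k}$, and
$S_\cG=\sum_i\mu_i\,v_i\otimes v_i$ for some adapted ONB $\{v_i\}$.
\end{pro}

The second result identifies $\nu$ with the output of the recursion in
\cite{MRS}. Suppose that $k\ge d$. For $0\le s<d$ let $e_s$ be the unique
solution of
\[
\sum_{i>s}(e_s-\la_i)^+=\sum_{i>s}a_i\,.
\]
As in \cite{MRS}, the index $s$ is called \emph{feasible} if
$(a_i)_{i>s}\prec\big((e_s-\la_i)^+\big)_{i>s}$. For $0\le s<j\le d$ we
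consider the averages
\[
P_{s+1,j}=\frac1{j-s}\sum_{i=s+1}^j(\la_i+a_i)\,.
\]

\begin{pro}\label{blocks}
Assume that $k\ge d$. Let $\ga_1>\dots>\ga_p$ be the distinct values among
$c_1,\dots,c_k$. Put $s_0=0$, $s_r=\max\{i:c_i=\ga_r\}$ for $1\le r<p$, and
$s_p=\max\{i:\mu_i>0\}$. Then $s_0<s_1<\dots<s_p\le d$ and
\begin{equation}\label{form}
\nu=\big(\ga_1\uno_{s_1},\ \ga_2\uno_{s_2-s_1},\ \dots,\
\ga_p\uno_{s_p-s_{p-1}},\ \la_{s_p+1},\dots,\la_d\big).
\end{equation}
These parameters are determined as follows.
\begin{enumerate}
\item $s_{p-1}$ is the least feasible index, $\ga_p=e_{s_{p-1}}$ and
$s_p=\max\{i:\la_i<\ga_p\}$.
\item For $1\le r<p$, the number $\ga_r$ is the maximum of $P_{s_{r-1}+1,j}$
over $s_{r-1}<j\le s_{p-1}$, and $s_r$ is the largest $j$ that attains it.
\end{enumerate}
\end{pro}

We now come to the main results. They hold for all $k$ and $d$.

\begin{teo}\label{minimum}
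For every adapted ONB $\{v_i\}$ there is a completion $(\cF_0,\cG)\in\CP$ with
$S_\cG=\sum_i\mu_i\,v_i\otimes v_i$, and its frame operator has spectrum
$\nu\da$. Moreover,
\[
\nu\prec\la(S_\cF)\qquad\text{for every }\ \cF\in\CP.
\]
\end{teo}

\begin{proof}
The first assertion follows from item 2 of Lemma \ref{water} and Proposition
\ref{SH}.

Let $\cF=(\cF_0,\cG)\in\CP$ be arbitrary, let $S=S_\cF$, and fix an adapted
ONB $\{v_i\}$. Given $t\in\R$, put
\[
j=\#\{i:\ c_i\ge t\}\,,\qquad r=\#\{i:\ \la_i<t\}\,.
\]
By item 1 of Lemma \ref{water}, $\nu_i<t$ exactly when $j<i\le r$, and
$\mu_i=0$ when $i>\max\{j,r\}$. Since $j=0$ or $c_j\ge t>c_{j+1}$, item 2
gives $\sum_{i>j}\mu_i=\sum_{i>j}a_i$. Therefore
\begin{equation}\label{deficit}
\sum_i(t-\nu_i)^+=\sum_{j<i\le r}(t-\la_i)-\sum_{i>j}a_i\,.
\end{equation}
Choose a subspace $W\subseteq\gen\{v_1,\dots,v_r\}$ of dimension $(r-j)^+$
that is orthogonal to $g_1,\dots,g_j$, and let $P$ be the orthogonal
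projection onto $W$. By F4, and then by F3 and $\|Pg_i\|^2\le a_i$,
\begin{equation}\label{chain}
\begin{aligned}
\sum_i\big(t-\la_i(S)\big)^+\ \ge\ \tr P(tI-S)
&=\tr P(tI-S_0)-\sum_{i>j}\|Pg_i\|^2\\
&\ge\sum_{j<i\le r}(t-\la_i)-\sum_{i>j}a_i\,.
\end{aligned}
\end{equation}
As $t$ is arbitrary and $\tr S=\tr\nu$, Eqs.\ \eqref{deficit} and
\eqref{chain} give $\nu\prec\la(S)$ by F1.
\end{proof}

\begin{teo}\label{minimizers}
Let $f\in\convfs$ and $\cF=(\cF_0,\cG)\in\CP$. The following are equivalent:
\begin{enumerate}
\item $\cF$ minimizes $P_f$ on $\CP$.
\item $\la(S_\cF)=\nu\da$.
\item $S_\cG=\sum_i\mu_i\,v_i\otimes v_i$ for some adapted ONB $\{v_i\}$.
\end{enumerate}
In particular the minimizers do not depend on $f$, and all of them satisfy
$\la+\la(S_\cG)=\nu$. If $k<d$, then $\nu=(\nu',\la_{k+1},\dots,\la_d)$, where
$\nu'$ is the vector constructed from $(\la_1,\dots,\la_k)$ and $\ca$.
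\end{teo}

\begin{proof}
Items 1 and 2 are equivalent by Theorem \ref{minimum} and F2. Item 2 implies
item 3 by Proposition \ref{equality}, and item 3 implies item 2 because
$\nu=\la+\mu$. Item 3 also gives $\la(S_\cG)=\mu\da=\mu$. If $k<d$, the
columns $k+1,\dots,d$ play no role in Definition \ref{pour}.
\end{proof}

\begin{rem}
The vector denoted by $\nu_f(\la,\ca)$ in \cite{MRS} is $\la+\la(S_\cG)$,
where $(\cF_0,\cG)$ is a minimizer of $P_f$. Hence $\nu_f(\la,\ca)=\nu$ for
every $f\in\convfs$, and Theorems \ref{minimum} and \ref{minimizers} contain
the main results \cite[Theorems 4.7 and 4.8]{MRS}. Propositions \ref{equality}
and \ref{blocks} give the explicit description in
\cite[Theorem 4.4 and Proposition 4.6]{MRS}.

We have not used the hypothesis $\rk S_0\ge d-k$ made there. When it holds,
all the entries of $\nu$ are positive, since $c_i>0$ for $i\le k$ and
$\la_i>0$ for $i>k$. The optimal completions are then frames. By F2 on
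$(0,\infty)$, they are exactly the frames in $\CP$ that minimize the MSE
$\tr S_\cF^{-1}$.
\end{rem}

\begin{rem}
Once $\la$ and $\ca$ are sorted, $\nu$ can be computed with $O(d+k)$
operations, by merging runs as in the pool-adjacent-violators algorithm.
Indeed, apply Lemma \ref{water} to $(a_1,\dots,a_j)$. It shows that after step
$j$ the wet columns form an initial segment with non-increasing heights, while
the dry ones keep their non-decreasing heights. Store the wet columns in a
stack of runs of equal height. The next step repeatedly absorbs the lower of
the top run and the first dry column (if that column is available), until its
water is used up, and then pushes one run. At most $k$ runs and $d$ dry
columns are absorbed in total.

The rotations of Section \ref{proofSH} then produce the vectors of an optimal
completion. For linear-time algorithms for related scalar problems, see
\cite{AS}.
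\end{rem}

\section{Proofs of the remaining results}\label{proofs}

We now prove Propositions \ref{equality}, \ref{blocks} and \ref{SH}.

\subsection{The case of equality}

\begin{proof}[Proof of Proposition \ref{equality}]
Let $S=S_\cF$ and suppose that $t$ is not an eigenvalue of $S$. Since
$\la(S)=\nu\da$, both inequalities in Eq.\ \eqref{chain} are equalities. The
first one gives $P=E_S(t)$, by F4. The second one is a sum of termwise
inequalities, so it gives $Pg_i=g_i$ for $i>j$, and equality in each
inequality of F3. Recalling the definitions of $j$, $r$ and $W$, we obtain:
\begin{enumerate}
\item[(a)] $E_S(t)g_i=g_i$ if $c_i<t$, and $E_S(t)g_i=0$ if $c_i\ge t$.
\item[(b)] The compression of $S_0$ to the range of $E_S(t)$ has eigenvalues
$(\la_i)_{i:\,\nu_i<t}$.
\end{enumerate}
Applying (a) with $t$ just above and just below $c_i$ gives $Sg_i=c_ig_i$.
Hence $S$ commutes with $S_\cG$, and so with $S_0=S-S_\cG$.

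Let $c$ be an eigenvalue of $S$. Applying (b) with $t$ just above and just
below $c$, we see that the restriction of $S_0$ to $\ker(S-cI)$ has
eigenvalues $(\la_i)_{i:\,\nu_i=c}$. Choose an ONB $\{v_i:\nu_i=c\}$ of this
eigenspace with $S_0v_i=\la_iv_i$. The union of these bases is an adapted ONB,
and $S_\cG v_i=(\nu_i-\la_i)v_i=\mu_iv_i$.
\end{proof}

\subsection{Description of the blocks}

\begin{proof}[Proof of Proposition \ref{blocks}]
Write $m=s_{p-1}$, so that $m<k$. By Lemma \ref{water},
$\sum_{i>m}\mu_i=\sum_{i>m}a_i>0$, and hence $m<s_p\le d$. Since $\mu=\mu\da$,
we have $\mu_i>0$, and so $\nu_i=c_i$, for every $i\le s_p$. This proves Eq.\
\eqref{form}. The formula for $s_p$ holds because $\mu_i=(\ga_p-\la_i)^+$ for
$i>m$.

The two vectors in the definition of feasibility are non-increasing and have
the same trace. Thus $s$ is feasible if and only if
$\sum_{i>j}(e_s-\la_i)^+\le\sum_{i>j}a_i$ for $s<j<d$, that is, if and only if
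$e_s\le e_j$ for $s<j<d$. So the least feasible index is the first index at
which $s\mapsto e_s$ attains its minimum. By Lemma \ref{water}, for
$0\le s<d$,
\[
\sum_{i>s}(e_s-\la_i)^+=\sum_{i>s}a_i\ \ge\ \sum_{i>s}\mu_i\ \ge\
\sum_{i>s}(\ga_p-\la_i)^+ .
\]
Hence $e_s\ge\ga_p$. For $s=m$ both inequalities are equalities, so
$e_m=\ga_p$. For $s<m$ the second one is strict, because $\mu_{s+1}>0$ and
$c_{s+1}>\ga_p$, so $e_s>\ga_p$. This proves item 1.

Finally, let $1\le r<p$ and $s=s_{r-1}<j\le m$. Item 2 of Lemma \ref{water}
holds with equality at $s$, and so
\[
\sum_{i=s+1}^j(\la_i+a_i)\ \le\ \sum_{i=s+1}^j\nu_i=\sum_{i=s+1}^jc_i\ \le\
(j-s)\,\ga_r\,.
\]
Both inequalities are equalities for $j=s_r$, and the second one is strict for
$j>s_r$. This proves item 2.
\end{proof}

\subsection{Construction of the vectors}\label{proofSH}

The following argument by plane rotations is well known; see, for example,
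\cite{TDH}.

\begin{proof}[Proof of Proposition \ref{SH}]
Pad $\ca=(a_i)$ and $\mu$ with zeros to length $N=\max\{k,d\}$. Start with
$g_i=\sqrt{\mu_i}\,v_i$ for $i\le d$ and $g_i=0$ for $d<i\le N$. This sequence
has the required frame operator, and its squared norms $b_i=\|g_i\|^2$ satisfy
$\sum_{i\le j}b_i\ge\sum_{i\le j}a_i$ for $j\in\IN{N}$, with equality for
$j=N$.

If $b\ne\ca$, let $q$ be the first index with $b_q<a_q$. There is $l<q$ with
$b_l>a_l$, and then $b_l>a_l\ge a_q>b_q$. The substitution
\[
(g_l,\,g_q)\longmapsto
(\cos\theta\;g_l+\sin\theta\;g_q\,,\ -\sin\theta\;g_l+\cos\theta\;g_q)
\]
preserves the frame operator, and hence $b_l+b_q$. For $\theta=\pi/2$ it
exchanges $b_l$ and $b_q$. By continuity, some $\theta$ transfers exactly
$\min\{b_l-a_l,\,a_q-b_q\}$ from $b_l$ to $b_q$.

The inequalities between partial sums persist: for $j<q$ they hold term by
term, and for $j\ge q$ the sums have not changed. The number of indexes with
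$b_i=a_i$ has increased. After at most $N$ rotations we have $b=\ca$, and we
discard the zero vectors $g_i$ with $i>k$.
\end{proof}

\end{document}
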